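# A Converse to the Poincaré–Birkhoff–Witt Theorem

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $A$ be an algebra with a space of generators $V$ and a space of quadratic relations $R\subset V\otimes V$, and let $B=A^!$ be its quadratic dual. Terms of degree $\le 1$ added to the relations are consistent in degree $3$ exactly when they define a curved DG-algebra (CDG-algebra) structure $\Psi=(B,d,h)$ on $B$. Let $A(\Psi)$ be the filtered algebra with these nonhomogeneous relations. We say that *the PBW theorem holds for $B$* if $\operatorname{Gr}A(\Psi)\simeq A$ for every CDG-structure $\Psi$ on $B$. Positselski [1, Theorem 3.3] proved that it holds for all Koszul algebras; see also [2, 3].

As noted in [1], the proof needs only the vanishing of $\operatorname{Ext}^{3,n}_A(k,k)$ for $n\ge4$. The theorem was later extended to relations of higher degree [4, 5] and to more general base rings [4, 7, 8]. For any finitely presented graded algebra, Cassidy and Shelton [6] showed that it suffices to check consistency up to the top degree of $\operatorname{Ext}^3_A(k,k)$. These sufficient conditions suggest that the spaces $\operatorname{Ext}^i$ with $i>3$ are irrelevant to the PBW theorem.

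We show that the whole Koszul condition is necessary once the theorem is required to survive the usual operations on quadratic algebras. Write $\circ$ for the Segre product and $B\langle x\rangle$ for $B$ with a freely adjoined generator. Over any field, *a quadratic algebra $B$ is Koszul if and only if the PBW theorem holds for all the algebras*
$$B_{s,m}=\bigl(B\langle x\rangle\bigr)^{\circ s}\langle x_1,\dots,x_m\rangle,\qquad s\ge1,\ m\ge0 .$$
Moreover, *from any non-Koszul quadratic algebra and quadratic monomial algebras one can build, by Segre products and quadratic duality, an algebra carrying a CDG-structure with $A(\Psi)=0$.* Both assertions are contained in Theorem 4.2.

In §2 we turn an off-diagonal class in $\operatorname{Ext}^3$ into an inconsistent system of relations. The main step is in §3, where Segre powers are used to move an arbitrary failure of Koszulity into $\operatorname{Ext}^3$. That step borrows two ideas from commutative algebra: Auslander's use of tensor powers to detect nonfree modules [11], and the Eisenbud–Goto description of maximal Buchsbaum modules by syzygies of the residue field [12].

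For a single algebra the converse is false, and §5 shows why the operations are needed. In characteristic $\ne2$ we prove the PBW theorem for every commutative quadratic $B$ of depth $\ge2$, Koszul or not. In characteristic $0$ we show that its validity for one algebra is not determined by the category of graded modules, and that no bounded range of $s$ suffices in the criterion above.

**Conventions and notation.** The ground field $k$ is arbitrary until §5. Quadratic algebras are finitely generated, and $\{V,R\}$ stands for $T/(R)$, where $T=T(V)$ is the tensor algebra. The subspace of elements of degree $\le n$ in $T$ is $T_n$. We omit the arguments $(k,k)$ of $\operatorname{Ext}$ and $\operatorname{Tor}$; the second index is the internal degree. An algebra is *Koszul* if $\operatorname{Ext}^{i,n}=0$ for $i\ne n$. We put $[N]=\{1,\dots,N\}$.

## §1. Definitions and Jacobi Identities

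This section collects known material in the form we need. Throughout, $A=\{V,R\}$ and $B=A^!=\{V^*,R^\perp\}$.

**1.1. Operations.** The *Segre product* $B\circ B'=\bigoplus_n B^n\otimes B'^n$ is quadratic. Its dual is Manin's *black product* $A\bullet A'=\{V\otimes V',\,R\otimes R'\}$ [10]. For a vector space $W$ of dimension $m$, put
$$A_W=\{V\oplus W,\ R_W\},\qquad R_W=R\oplus (V\otimes W)\oplus (W\otimes V)\oplus (W\otimes W).$$
Then $(A_W)^!=B\langle x_1,\dots,x_m\rangle$. Quadratic monomial algebras are Koszul. Koszulity is preserved by quadratic duality, free products and Segre products [9; 3, Chapters 2, 3].

**1.2. Nonhomogeneous relations.** Linear maps $\varphi\colon R\to V$ and $\chi\colon R\to k$ define the relations
$$p=\varphi(p)+\chi(p),\qquad p\in R.$$
Put $R^{(3)}=(R\otimes V)\cap(V\otimes R)$ and $\psi=\varphi\otimes1-1\otimes\varphi\colon R^{(3)}\to V\otimes V$. The formulas $d|_{B^1}=-\varphi^*$, $h=-\chi$ identify the CDG-structures on $B$ with the pairs $(\varphi,\chi)$ such that
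$$\psi(R^{(3)})\subset R,\qquad \varphi\psi+\chi\otimes1-1\otimes\chi=0,\qquad \chi\psi=0 \tag{1}$$
on $R^{(3)}$ [1, 2.2]. The DG-structures are those with $\chi=0$. Adding scalars to the generators replaces $\Psi$ by an *equivalent* CDG-algebra. This changes $d$ by an arbitrary inner derivation of degree $1$ and does not change the filtered algebra $A(\Psi)$ [1, 2.3].

Put $J_2=\{p-\varphi(p)-\chi(p): p\in R\}$ and $J_n=\sum_{a+b\le n-2}V^aJ_2V^b\subset T_n$. Following [6], we call the equality
$$J_n\cap T_{n-1}=J_{n-1}$$
the *Jacobi identity of degree $n$*. For $n=3$ it is equivalent to (1). If it holds for all $n\ge3$, the ideal $(J_2)$ meets $T_n$ in $J_n$, and hence $\operatorname{Gr}A(\Psi)=A$.

**1.3. Collections of subspaces.** Let $M$ be a covariant functor from the poset of subsets of $[N]$ to finite-dimensional vector spaces. Put $C^q(M)=\bigoplus_{|I|=q+1}M(I)$ for $q\ge-1$, with the simplicial differential
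$$(\delta\omega)_{i_0\dots i_{q+1}}=\sum_a(-1)^a\omega_{i_0\dots\widehat{i_a}\dots i_{q+1}} .$$
Denote its cohomology by $H^q(M)$. If for some $i$ all the maps $M(I)\to M(I\cup i)$ are isomorphisms, the complex is the cone of an isomorphism and is acyclic.

For $n=N+1$, the algebra $A$ defines a collection of subspaces and a functor:
$$Y_i=V^{\otimes(i-1)}\otimes R\otimes V^{\otimes(n-i-1)}\subset V^{\otimes n}\quad(i\in[N]),\qquad M_n(I)=\bigcap_{i\notin I}Y_i .$$
The space $M_n(I)$ is dual to $B^{n_1}\otimes\dots\otimes B^{n_r}$, where $n_1,\dots,n_r$ are the lengths of the pieces into which $I$ cuts a word of length $n$. So $C(M_n)$ is a component of the cobar complex of $B$, and
$$H^q(M_n)=\operatorname{Ext}_B^{q+2,\,n}. \tag{2}$$

A collection is *split* if each of its subspaces is spanned by a part of one common basis. We use Backelin's criterion [3, Chapter 2, Theorem 4.1; Chapter 1, Proposition 7.1]: *one has $\operatorname{Ext}_B^{i,l}=0$ for all $i<l\le n$ if and only if the collections $(Y_i)$ split in all degrees $\le n$.*

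**1.4. Syzygies.** Write elements of $T\otimes R\otimes T$ as $\sum a[p]b$. Let $Z$ be the kernel of the multiplication map $T\otimes R\otimes T\to T$. Thus $Z_n$ consists of the tuples $(y_1,\dots,y_{n-1})$ with $y_i\in Y_i$ and $\sum y_i=0$. Let $D\subset Z$ be the subbimodule generated by the elements $[p]up'-pu[p']$, where $p,p'\in R$ and $u\in T$.

Let $S$ be the kernel of the map $A\otimes R\to A\otimes V$ in the minimal resolution of $k$. Then $S_3=R^{(3)}$ and $\operatorname{Tor}_3^A=S/VS$. For $y\in Z_n$, let $\pi(y)$ be the class of $y_{n-1}$ in $A_{n-2}\otimes R$.

**Lemma.** a) *The map $\pi$ takes $Z$ onto $S$ and induces an isomorphism $Z/(VZ+ZV+D)\simeq\operatorname{Tor}_3^A$.*

b) *If $n\ge4$ and $H^{n-3}(M_n)=0$, then $\operatorname{Tor}^A_{3,n}=0$. If $H^{n-3}(M_n)\ne0$, then $\operatorname{Tor}^A_{3,l}\ne0$ for some $4\le l\le n$.*

**Proof.** a) An element of $Y_{n-1}$ represents an element of $S$ exactly when it lies in $Y_1+\dots+Y_{n-2}$. Hence $\pi(Z)=S$. Clearly $\pi$ kills $ZV+D$. If $\pi(y)=0$, then $y_{n-1}$ is a sum of terms $apu[p']$. Subtracting an element of $D$ makes $y_{n-1}=0$, and then $y\in ZV$. So $S=Z/(ZV+D)$ as a left module.

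b) Up to signs, the cocycles of degree $n-3$ are the elements of $Z_n$, and the coboundaries come from the pairwise intersections of the $Y_i$. Therefore $H^{n-3}(M_n)=Z_n/(D+TZ_3T)_n$. For $n\ge 4$ this space surjects onto $\operatorname{Tor}^A_{3,n}$. If $\operatorname{Tor}^A_{3,l}=0$ for $4\le l\le n$, it vanishes by a) and induction on the degree. $\square$

**1.5. Lifting syzygies.** For $y=\sum a[p]b\in Z_n$, put
$$e(y)=\sum a\bigl(p-\varphi(p)-\chi(p)\bigr)b=-\sum a\bigl(\varphi(p)+\chi(p)\bigr)b\ \in\ J_n\cap T_{n-1}.$$

**Lemma** (cf. [3, Chapter 5; 4; 6]). *Let $n\ge4$, and assume the Jacobi identity of degree $n-1$. Suppose that $e(y)\in J_{n-1}$ for a set of elements $y\in Z_n$ whose classes span $\operatorname{Tor}^A_{3,n}$. Then the Jacobi identity of degree $n$ holds.*

**Proof.** We have $J_n\cap T_{n-1}=J_{n-1}+e(Z_n)$. The identity of degree $n-1$ gives $e(VZ_{n-1}+Z_{n-1}V)\subset J_{n-1}$. Put $\ell=\varphi+\chi$ and $\tilde p=p-\ell(p)$. The equality
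$$\tilde p\,u\,p'-p\,u\,\tilde p'=\tilde p\,u\,\ell(p')-\ell(p)\,u\,\tilde p'$$
gives $e(D_n)\subset J_{n-1}$. Now apply Lemma 1.4a). $\square$

In particular, the PBW theorem holds for $B$ if $\operatorname{Tor}^A_{3,n}=0$ for all $n\ge4$. This is the theorem of [1].

## §2. Free Generators

**2.1. Lemma.** *For $n\ge4$, the map $\operatorname{Tor}^A_{3,n}\to\operatorname{Tor}^{A_W}_{3,n}$ given by the inclusion of syzygies is surjective.*

**Proof.** The collection of $A_W$ in degree $n$ is a direct sum over the words in the letters $V$ and $W$. If the word contains $W$, one of the subspaces is the whole summand, so its complex is acyclic. As in Lemma 1.4b), such a summand contributes nothing to $\operatorname{Tor}_{3,n}$. $\square$

**2.2.** Let $W$ be a finite-dimensional left $A$-module, and let $c\colon A\otimes R\to W$ be a module homomorphism with $c(S_3)=0$. We regard all of $W$ as a space of generators of degree $1$. Put $\chi=0$ and define $\varphi\colon R_W\to W$ by
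$$\varphi(p)=c(1\otimes p),\qquad \varphi(v\otimes w)=v\cdot w,\qquad \varphi\bigl(W\otimes(V\oplus W)\bigr)=0. \tag{3}$$

**Lemma.** *These formulas define a DG-structure on $(A_W)^!$. For every syzygy $y\in Z_n$ of $A$, one has $e(y)\equiv-c(\pi y)\pmod{J_{n-1}}$.*

**Proof.** Let $q\in R_W^{(3)}$. Since $\varphi$ takes values in $W$, both $(\varphi\otimes1)q$ and $(1\otimes\varphi)q$ lie in $R_W$, and $\varphi$ kills the former. We compute $\varphi(1\otimes\varphi)q$ for each word in $V$ and $W$. For $q\in R^{(3)}=S_3$ it is $c(q)=0$. For $q=p\otimes w\in R\otimes W$ it is $p\cdot w=0$. If the first or second letter is $W$, it vanishes by the last formula in (3). This proves (1).

Modulo $J_{n-1}$, a term $a\varphi(p)b$ reduces to zero if $b$ has positive degree, and to $c(a\otimes p)$ if $b=1$. This proves the congruence. $\square$

**2.3. Proposition.** *Suppose that $\operatorname{Tor}^A_{3,n}\ne0$, where $n\ge4$. Then for some $m\le\sum_{i\le n-2}\dim A_i$ there is a DG-structure of the form* (3) *on $B\langle x_1,\dots,x_m\rangle$ which satisfies the Jacobi identities of all degrees $<n$, while $J_n$ contains a nonzero element $w_0\in W$.*

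**Proof.** Choose a linear functional $\theta$ on $A\otimes R$, supported in degree $n$, which vanishes on $VS_{n-1}$ but not on $S_n$. Let $W$ be the quotient of $A\otimes R$ by the submodule $\{u:\theta(Au)=0\}$, and let $c$ be the projection. The map $u\mapsto(a\mapsto\theta(au))$ embeds $W$ in the dual of $\bigoplus_{i\le n-2}A_i$. We have $c(S_l)=0$ for $l<n$, and $c(S_n)\ne0$.

Lemmas 2.2, 2.1 and 1.5 give the Jacobi identities of degrees $<n$. By Lemmas 1.4a) and 2.2, $c(S_n)\subset J_n$. $\square$

Thus the PBW theorem holds for all the algebras $B\langle x_1,\dots,x_m\rangle$ exactly when $\operatorname{Tor}^A_{3,n}=0$ for all $n\ge4$. Free generators detect this part of the Koszul condition and no more.

## §3. Segre Powers

**3.1. Standard functors.** We work in the abelian category of functors on the subsets of $[N]$, as in 1.3. It has finite global dimension. Its indecomposable projective objects are the functors $Q_E$, $E\subset[N]$, where $Q_E(I)=k$ for $I\supset E$ and $Q_E(I)=0$ otherwise. The functor $I\mapsto\bigcap_{i\notin I}Y_i$ of a collection is projective exactly when the collection splits.

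The complex $C(Q_E)$ is acyclic for $E\ne[N]$, and $C(Q_{[N]})$ is concentrated in degree $N-1$. Also $\operatorname{Hom}(M,Q_{[N]})=H^{N-1}(M)^*$. Comparing two $\delta$-functors that vanish on projectives in positive degrees, we obtain natural isomorphisms
$$\operatorname{Ext}^t(M,Q_{[N]})=H^{N-1-t}(M)^*,\qquad t\ge0. \tag{4}$$

Let $k^I$ have the basis $e_i$, $i\in I$. Let $K_I\subset k^I$ be the kernel of the sum of coordinates, and let $\partial$ be contraction with this sum on the exterior algebra. For $j\ge1$, put
$$\Lambda^j(I)=\Lambda^j(k^I),\qquad \Sigma^j(I)=\Lambda^j(K_I).$$
Then $\Lambda^j=\bigoplus_{|E|=j}Q_E$ and $\Sigma^{N-1}\simeq Q_{[N]}$. There are exact sequences
$$0\longrightarrow\Sigma^{j+1}\longrightarrow\Lambda^{j+1}\overset{\partial}{\longrightarrow}\Sigma^j\longrightarrow0 . \tag{5}$$

We have $\Sigma^j(I)=0$ for $|I|\le j$. For $I=\{i_0<\dots<i_j\}$, the space $\Sigma^j(I)$ is the line spanned by
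$$\sigma_I=\partial(e_{i_0}\wedge\dots\wedge e_{i_j})=(e_{i_1}-e_{i_0})\wedge(e_{i_2}-e_{i_1})\wedge\dots\wedge(e_{i_j}-e_{i_{j-1}}). \tag{6}$$
By (5), the only linear relation among the $\sigma_I$ with $I$ inside a given $(j+2)$-element set is the vanishing of their alternating sum. Hence a cochain $(c_I\sigma_I)$ is a cocycle exactly when all the $c_I$ are equal, and $H^j(\Sigma^j)=k\sigma$.

**3.2. Lemma.** *Let $n=N+1$, and suppose that the collections of $A$ split in all degrees $<n$. Let $1\le j\le N-2$, and let $\theta$ be a linear functional on $H^j(M_n)$. Then there is a morphism $f\colon M_n\to\Sigma^j$ such that $f(\omega)=\theta(\omega)\sigma$ for every $j$-cocycle $\omega$.*

**Proof.** Put $M=M_n$. We first show that
$$\operatorname{Ext}^t(M,Q_E)=0\qquad\text{for } t>0,\ E\ne[N]. \tag{7}$$
Choose $l\notin E$. To any functor $X$ assign the functor $X^l(I)=X(I\cup l)$ on the subsets of $[N]\setminus l$. This operation is exact and preserves projectives. Since $Q_E(I)=Q_E(I\cup l)$, we have $\operatorname{Hom}(X,Q_E)=\operatorname{Hom}(X^l,Q_E)$. Hence $\operatorname{Ext}^t(M,Q_E)=\operatorname{Ext}^t(M^l,Q_E)$.

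Now $M^l$ is the functor of the collection $(Y_i)_{i\ne l}$. This collection is split by the tensor product of splitting bases of $V^{\otimes l}$ and $V^{\otimes(n-l)}$. So $M^l$ is projective, which proves (7).

By (7), $\operatorname{Ext}^t(M,\Lambda^i)=0$ for $t>0$ and $i<N$. Therefore the connecting homomorphisms of (5),
$$\operatorname{Hom}(M,\Sigma^j)\to\operatorname{Ext}^1(M,\Sigma^{j+1})\to\dots\to\operatorname{Ext}^{N-1-j}(M,\Sigma^{N-1})=H^j(M)^*,$$
are surjective. By the naturality of (4), their composition sends $f$ to $\varepsilon\circ H^j(f)$, where $\varepsilon$ is a fixed functional on the line $H^j(\Sigma^j)$. So every functional on $H^j(M)$ has this form, and it remains to rescale $f$. $\square$

**Corollary.** *If, in addition, $H^q(M_n)=0$ for $q\ne j,\,N-1$, then $M_n$ is the direct sum of a projective functor and $\dim H^j(M_n)$ copies of $\Sigma^j$.*

**Proof.** The presentation $\Lambda^{j+2}\to\Lambda^{j+1}\to\Sigma^j\to0$ identifies the morphisms $\Sigma^j\to M_n$ with the $j$-cocycles. Representatives of a basis of $H^j(M_n)$ thus give a morphism $(\Sigma^j)^{\oplus c}\to M_n$. The lemma, applied to the dual basis, gives a left inverse. By (4) and (7), the complementary summand has no higher Ext into any projective object. Having finite projective dimension, it is projective. $\square$

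**3.3. Theorem.** *Suppose that $B$ is not Koszul. Let $\operatorname{Ext}_B^{p,n}\ne0$, where $p<n$ and $n$ is as small as possible. Put*
$$s=\Bigl\lceil\frac{n-3}{p-2}\Bigr\rceil,\qquad L=s(p-2)+2 .$$
*Then for every $W\ne0$ the algebra $\widetilde A=(A_W)^{\bullet s}$ and its dual $\widetilde B$ satisfy $\operatorname{Ext}_{\widetilde B}^{L,L+1}\ne0$, and $\operatorname{Tor}^{\widetilde A}_{3,l}\ne0$ for some $4\le l\le L+1$.*

**Proof.** Since $B$ is quadratic, $p\ge3$. Put $N=n-1$ and $j=p-2$. Then $1\le j\le N-2$ and $L=sj+2\ge N$. By (2), Backelin's criterion and Lemma 3.2, there are a cocycle $\omega\in C^j(M_n)$ and a linear map $f\colon V^{\otimes n}\to\Lambda^jK_{[N]}$ such that
$$f(Y_i)\subset\Lambda^jK_{[N]\setminus i},\qquad f(\omega_I)=\sigma_I .$$
We shall show that the cup product of $s$ translates of $\omega$ is a nontrivial cocycle.

*The translates.* Let $Y_1^+,\dots,Y_L^+\subset X=(V\oplus W)^{\otimes(L+1)}$ be the collection of $A_W$. The collection of $\widetilde A$ in the same degree is $\widetilde Y_i=(Y_i^+)^{\otimes s}\subset X^{\otimes s}$. For $a=1,\dots,s$, the interval
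$$I_a=\{(a-1)j+1,\dots,aj+2\}\subset[L]$$
has $j+2\le N$ elements. Choose an interval $P_a=[N]+u_a$ with $I_a\subset P_a\subset[L]$.

Fix a nonzero $w\in W$ and define
$$\iota_a\colon V^{\otimes n}\to X,\qquad t\mapsto w^{\otimes u_a}\otimes t\otimes w^{\otimes(L-N-u_a)} .$$
It has a left inverse $\rho_a$, given by the projection $V\oplus W\to V$ in the $n$ middle factors and by a functional equal to $1$ on $w$ in the others. For $i\in P_a$ we have $\iota_a(Y_{i-u_a})\subset Y_i^+$ and $\rho_a(Y_i^+)\subset Y_{i-u_a}$. For $i\notin P_a$ the whole image of $\iota_a$ lies in $Y_i^+$, because factor number $i$ or $i+1$ is $w$.

For a $(j+1)$-element subset $I\subset[L]$, put $\omega^a_I=\iota_a(\omega_{I-u_a})$ if $I\subset P_a$, and $\omega^a_I=0$ otherwise. Let $f_a\colon X\to\Lambda^jK_{P_a}\subset\Lambda^jK_{[L]}$ be $f\rho_a$ followed by the shift of indices by $u_a$. Then
$$\omega_I^a\in Y_i^+\ \ (i\notin I),\qquad f_a(Y_i^+)\subset\Lambda^jK_{[L]\setminus i}\ \ (i\in[L]),\qquad f_a(\omega^a_I)=\sigma_I\ \ (I\subset P_a). \tag{8}$$
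Also $(\delta\omega^a)_{I_a}=0$, since $I_a\subset P_a$.

*The cocycle.* For $I=\{i_0<\dots<i_{sj}\}=[L]\setminus l$, put
$$\Omega_I=\omega^1_{i_0\dots i_j}\otimes\omega^2_{i_j\dots i_{2j}}\otimes\dots\otimes\omega^s_{i_{(s-1)j}\dots i_{sj}} .$$
By (8), $\Omega_I\in\widetilde Y_l$. So $\Omega$ is a cochain of degree $L-2$ for the collection of $\widetilde A$. Its differential has a single component, indexed by $[L]$. By the Leibniz rule for the cup product, this component is a sum of $s$ terms, the $a$th of which has the factor $(\delta\omega^a)_{I_a}=0$. Hence $\Omega$ is a cocycle.

*Nontriviality.* Consider the map
$$F\colon X^{\otimes s}\to\Lambda^{L-2}K_{[L]},\qquad F(t_1\otimes\dots\otimes t_s)=f_1(t_1)\wedge\dots\wedge f_s(t_s).$$
By (8), it takes $\widetilde Y_l$ into the line $\Lambda^{L-2}K_{[L]\setminus l}$. These lines are distinct for distinct $l$. So $F$ kills $\widetilde Y_l\cap\widetilde Y_{l'}$ for $l\ne l'$, and therefore kills every component of a coboundary.

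On the other hand, $i_b\in\{b+1,b+2\}$ for all $b$, so the indices of the $a$th factor of $\Omega_I$ lie in $I_a\subset P_a$. Formulas (8) and (6) now give
$$F(\Omega_I)=\sigma_{i_0\dots i_j}\wedge\dots\wedge\sigma_{i_{(s-1)j}\dots i_{sj}}=\sigma_I\ne0 .$$
Thus $\Omega$ is not a coboundary. The two assertions follow from (2) and Lemma 1.4b). $\square$

## §4. Curvature and the Converse Theorem

For a quadratic algebra $B$, let $\mathcal C(B)$ be the smallest class that contains $B$ and all quadratic monomial algebras and is closed under isomorphisms, Segre products and quadratic duality. It is also closed under black products.

Together with $A=\{V,R\}$, this class contains $A_W$ whenever $\dim W=l\dim V$ for an integer $l$. Indeed, $A_W=A\circ C$, where $C$ has the generators $t,t_1,\dots,t_l$ and all quadratic monomials except $t^2$ as relations.

**4.1. Proposition.** *If $\operatorname{Tor}^A_{3,n}\ne0$ for some $n\ge4$, then some algebra in $\mathcal C(A^!)$ carries a CDG-structure $\Psi$ with $A(\Psi)=0$.*

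**Proof.** Take $W$, $c$ and $w_0$ from Proposition 2.3. After adding a trivial module to $W$, we may assume that $2\dim V$ divides $\dim W$. Let $U$ be a second copy of $V$, so that
$$A\bullet\bigl(k\langle t_1,t_2\rangle/(t_1^2)\bigr)=\{V\oplus U,\ R\}.$$
Let $U$ act on $W$ by zero, and apply 2.2 to this algebra; the space $R^{(3)}$ is unchanged. We obtain an algebra $A'=\{V',R'\}\in\mathcal C(A^!)$, where
$$V'=V\oplus U\oplus W,\qquad R'=R+V'\otimes W+W\otimes V',$$
and a map $\varphi'\colon R'\to W$ that satisfies (1) with $\chi=0$ and kills $W\otimes V'$. The relations $p=\varphi'(p)$ still imply $w_0=0$.

Now put
$$A''=A'\bullet\bigl(k\langle t_0,t_1,t_2\rangle/(t_0^2,\ t_1t_0,\ t_1t_2)\bigr).$$
Its generators are three copies $v^0,v^1,v^2$ of the elements $v\in V'$. Its relations are three copies $p^{00},p^{10},p^{12}$ of the elements $p\in R'$.

Choose a nonzero $x\in U$ and functionals $\xi,\eta$ on $V'$ with $\xi(w_0)=1$, $\eta(x)=1$ and $\eta(V\oplus W)=0$. Define $(\varphi,\chi)$ for $A''$ by the relations
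$$p^{00}=\varphi'(p)^0,\qquad p^{10}=(\eta\otimes\xi)(p)\,w_0^1,\qquad p^{12}=(\xi\otimes\xi)(p)\cdot1 .$$

Conditions (1) have to be checked on the copies $q^{000}$ and $q^{100}$ of the elements $q\in R'^{(3)}$, since no other monomial relations overlap. The relations $p^{12}$, and hence $\chi$, do not enter. On $q^{000}$ the conditions are those for $\varphi'$.

The tensor $(\varphi\otimes1)q^{100}$ lies in $(W\otimes V')^{10}\subset R'^{10}$, and $\varphi$ kills it because $\eta(W)=0$. The tensor $(1\otimes\varphi)q^{100}$ lies in $(V'\otimes W)^{10}\subset R'^{10}$, and $\varphi$ takes it to
$$\xi\varphi'\bigl((\eta\otimes1\otimes1)q\bigr)\,w_0^1 .$$
Since $(\eta\otimes1)R'\subset W$, we have $(\eta\otimes1\otimes1)q\in W\otimes V'$, so this element is zero too. Thus we have a CDG-structure $\Psi$ on $A''^{\,!}$.

In $A(\Psi)$ we find successively $w_0^0=0$, then $w_0^1=x^1w_0^0=0$, and then $1=w_0^1w_0^2=0$. $\square$

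**4.2. Converse of the Poincaré–Birkhoff–Witt theorem.**

**Theorem.** *For a quadratic algebra $B$ over any field, the following conditions are equivalent:*

a) *$B$ is Koszul;*

b) *the PBW theorem holds for $B_{s,m}$ for all $s\ge1$ and $m\ge0$;*

c) *for every DG-structure $\Psi$ on any $B_{s,m}$, the space of generators embeds in $A(\Psi)$;*

d) *the PBW theorem holds for every algebra in $\mathcal C(B)$;*

e) *$A(\Psi)\ne0$ for every CDG-structure $\Psi$ on any algebra in $\mathcal C(B)$.*

**Proof.** If $B$ is Koszul, so are all the algebras mentioned, by 1.1. Hence a) implies b) and d) by the theorem of [1]. Clearly b) implies c), and d) implies e).

Suppose that $B$ is not Koszul. Theorem 3.3 with $\dim W=1$, followed by Proposition 2.3, shows that c) fails. Theorem 3.3 with $\dim W=\dim V$ gives an algebra $\widetilde A\in\mathcal C(B)$ to which Proposition 4.1 applies, so e) fails. $\square$

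**Corollary.** *Consider a class of quadratic algebras that contains the monomial ones and is closed under Segre products and quadratic duality. Every CDG-structure on an algebra of this class is dual to a nonhomogeneous quadratic algebra if and only if all the algebras of the class are Koszul.*

**Proof.** If $\Psi$ is dual to a QLS-algebra in the sense of [1], or even to a weak one, then $A(\Psi)$ is that algebra and is nonzero. Apply the equivalence of a), d) and e). $\square$

## §5. Examples: PBW Without Koszulity

**5.1. Commutative algebras.**

**Theorem.** *Let $\operatorname{char}k\ne2$. The PBW theorem holds for every commutative quadratic algebra $B$ of depth $\ge2$.*

**Proof.** Extending $k$, we may choose a regular sequence $a,b\in B^1$. For $u,v\in B^1$, applying the odd derivation $d$ to $uv=vu$ gives $d(u)v=u\,d(v)$. From $d(a)b=a\,d(b)$ we get $d(a)=\alpha a$ with $\alpha\in B^1$. Then $a\,d(v)=\alpha av$, so $d(v)=\alpha v$ for all $v\in B^1$. Thus $d$ is the supercommutator with $\alpha/2$, and we may assume that $d=0$.

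Put $H=T(V)[z]/(p-\chi(p)z:\ p\in R)$, where $z$ is central of degree $2$. Then $H/(z)=A$ and $H/(z-1)=A(\Psi)$. Since $B$ is commutative, $R$ consists of symmetric tensors. These are primitive when $V$ is odd and primitive. Hence $H$ is a connected graded Hopf algebra in which $z$ is primitive.

Extend $\chi$ to all symmetric tensors. Then $H$ maps onto a Clifford algebra over $k[z]$, which is a nonzero free $k[z]$-module. So $k[z]$ is a Hopf subalgebra of $H$. A connected graded Hopf algebra over a field is a free module over any graded Hopf subalgebra [13, Theorem 4.4].

Consequently, homogeneous lifts of a homogeneous basis of $A$ form a $k[z]$-basis of $H$. Their images form a basis of $A(\Psi)$, and so $\operatorname{Gr}A(\Psi)=A$. $\square$

The depth condition says that $B=\bigoplus_{n\in\mathbb Z}H^0(\operatorname{Proj}B,\mathcal O(n))$, so it is preserved by Segre products. Any commutative quadratic algebra, including a non-Koszul one, satisfies it after two polynomial variables are adjoined. Thus Segre products alone do not detect Koszulity.

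**5.2. The Heisenberg algebra.** From now on $\operatorname{char}k=0$. Let $\dim V=2g\ge6$, let $\beta\in\Lambda^2V$ be nondegenerate, and put $A_0=\Lambda(V)/(\beta)=\{V,R_0\}$.

The relations of $B_0=A_0^!$ say that $ab-ba=\beta(a,b)z$ for $a,b\in V^*$ and a single element $z$. This element is central, since it is the commutator of two vectors orthogonal to any given one. So $B_0$ is the enveloping algebra of the Heisenberg Lie algebra.

The standard cochain complex of this Lie algebra is $\Lambda(V)\oplus\Lambda(V)\zeta$, where $d\zeta=\beta$ and $\zeta$ has internal degree $2$. Therefore (cf. [14]) the only off-diagonal Ext spaces of $B_0$ are
$$\operatorname{Ext}_{B_0}^{i,i+1}=\operatorname{Ker}\bigl(\beta\colon\Lambda^{i-1}V\to\Lambda^{i+1}V\bigr).$$
By the Lefschetz decomposition of $\Lambda(V)$, they vanish for $i\le g$ and do not vanish for $i=g+1$.

The PBW theorem fails for $B_0$. Indeed, for $\Psi=(B_0,0,z)$ the nilpotent element $\beta\in\Lambda(V)$ is equated to a nonzero scalar, so $A(\Psi)=0$.

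**5.3. A twist.** Let $\tau$ be the automorphism of $B_0$ acting by $1$ and by $2$ on two complementary Lagrangian subspaces of $V^*$; then $\tau z=2z$. Let $B$ be the space $B_0$ with the product $a*b=a\,\tau^{\deg a}(b)$. The algebras $B$ and $B_0$ have equivalent categories of graded modules [15].

The dual algebra $A=B^!$ has the relations $R=(1\otimes\tau^*)R_0$. The operators $1\otimes\tau^*\otimes\tau^{*2}\otimes\cdots$ identify the collections of $A_0$ and $A$. In particular, $A$ is finite-dimensional, $\operatorname{Tor}^A_{3,n}=0$ for $4\le n\le g+1$, and $\operatorname{Tor}^A_{3,g+2}\ne0$.

**Proposition.** *The PBW theorem holds for $B\langle x_1,\dots,x_m\rangle$ for all $0\le m\le g$.*

Thus the validity of the PBW theorem is not invariant under twisting, and the number of generators needed in Proposition 2.3 is not bounded independently of $B$.

**Proof.** *Step 1: every CDG-structure on $B$ is equivalent to the trivial one.* An odd derivation of degree $1$ of $B$ is a sum of derivations with $\tau d\tau^{-1}=\lambda d$, where $\lambda$ is an integral power of $2$. In terms of the product of $B_0$, such a derivation satisfies
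$$d(ab)=d(a)\tau(b)+(-\lambda)^{\deg a}a\,d(b).$$
Applying it to $az=za$ with $a\in V^*$ gives
$$(2-\lambda^2)\,z\,d(a)=d(z)\tau(a)+\lambda a\,d(z).$$
Reducing to the polynomial ring $B_0/(z)$ shows that $d(z)=z\alpha$ with $\alpha\in V^*$, and then $\tau\alpha=\lambda\alpha$. Cancelling $z$, we get $(2-\lambda^2)d(a)=\alpha*a+a*\alpha$. Since $\lambda^2\ne2$, the derivation is inner.

We may therefore assume that $d=0$. Then $h$ is central in $B$, that is, $h\tau^2(a)=a\tau(h)$ for $a\in V^*$. Taking $a$ in each eigenspace gives $h\equiv\tau h\equiv4h$ modulo $z$. So $h=cz$ with $c\in k$ and $c\tau^2(a)=2ca$, whence $c=0$.

*Step 2: normalization of the relations.* We need the following fact:

$(*)$ If $\rho,\rho'\in\operatorname{End}V$ and $\rho(v)\otimes v'-v\otimes\rho'(v')\in R$ for all $v,v'$, then $\rho=\rho'$ is a scalar.

Indeed, put $\kappa=(\tau^*)^{-1}$. The bivector $\rho v\wedge\kappa v'-v\wedge\kappa\rho'v'$ has rank $\le4$ and is a multiple of $\beta$, so it is zero. Multiplying by $v$ shows that $\rho v\in kv$ for all $v$. So $\rho$ is a scalar, and then $\rho'=\rho$. Taking $\rho'=0$ and $\rho$ of rank one, we also see that $v\otimes V\subset R$ implies $v=0$.

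Let $(\varphi,\chi)$ satisfy (1) for $A_W$, where $\dim W=m$. Apply the first condition in (1) to $v\otimes w\otimes v'$ and take the component in $V\otimes V$. By $(*)$, the $V$-components of $\varphi(v\otimes w)$ and $\varphi(w\otimes v)$ both equal $c(w)v$ for a functional $c$. Replacing $w$ by $w-c(w)$ removes them. The same condition on $w\otimes w'\otimes v$ gives $\varphi(w\otimes w')\in W$.

The $V$-components of the second condition in (1) on these tensors now read
$$\chi(v\otimes w)v'=\chi(w\otimes v')v,\qquad \chi(w\otimes w')v=0 .$$
So $\chi$ vanishes on all the relations involving $W$. It follows that $\chi|_R$ and the $V$-component of $\varphi|_R$ satisfy (1) for $A$. By Step 1, they can be removed by adding scalars to the elements of $V$. We now have $\chi=0$ and $\varphi(R_W)\subset W$.

*Step 3: the higher Jacobi identities.* Conditions (1) show that the operators $\varphi(u\otimes\cdot)$ and $\varphi(\cdot\otimes u)$, $u\in V\oplus W$, make $W$ an $A(\Psi)$-bimodule. Let $\Gamma$ be the image of $A(\Psi)$ in $\operatorname{End}W\times(\operatorname{End}W)^{\rm op}$. The image of $W$ in $\Gamma$ is an ideal. The quotient by it is a quotient of $A$, in which $V$ generates a nilpotent ideal.

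Hence there is a linear map $\gamma\colon V\to W$ such that every $v-\gamma(v)$ maps into the radical of $\Gamma$. Take these elements as the new space $V$. This changes neither the form of $R_W$ nor the conclusion of Step 2. By considering a composition series of the bimodule $W$, we see that any product of $m$ left and right multiplications by elements of $V$ now kills $W$.

Let $y=\sum a[p]b$ be a syzygy of $A$ of degree $n\ge g+2$. Modulo $J_{n-1}$, each term of $e(y)=-\sum a\varphi(p)b$ is the result of applying $n-2\ge m$ such multiplications to $\varphi(p)$. So $e(y)\in J_{n-1}$. For $4\le n<g+2$ we have $\operatorname{Tor}^A_{3,n}=0$. Lemmas 2.1 and 1.5 give all the Jacobi identities. $\square$

**5.4. The number of Segre factors.** Put $n=g+2$ and $N=g+1$, and now let
$$A=B_0\bullet\bigl(k\langle t_1,\dots,t_n\rangle/(t_1t_2,\ t_2t_3,\ \dots,\ t_{n-1}t_n)\bigr),\qquad B=A^! .$$

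**Proposition.** *The algebra $B$ is not Koszul, but the PBW theorem holds for $B_{s,m}$ for all $m$ and all $s\le(g-1)/2$.*

**Proof.** By 5.2 and Corollary 3.2, the collections of $A_0$ split in degrees $<n$. In degree $n$ its collection is the sum of a split one and at least one copy of the collection of $\Sigma^{N-2}$. The latter consists of the $N$ lines in $K_{[N]}^*$ spanned by the coordinate functionals. Passing to annihilators, we see that the functors of $B_0$ are projective in degrees $<n$, and that in degree $n$ we get a projective functor plus copies of $\Sigma^1$. This last functor is the summand of the functor of $A$ indexed by the word $t_1\cdots t_n$. So $B$ is not Koszul.

Let $\dim W=1$, and let $M$ be the functor of $(A_W)^{\bullet s}$ in any degree $L+1\ge4$. By Lemmas 1.4b), 2.1 and 1.5, it suffices to show that $H^{L-2}(M)=0$.

Decompose the functor of $A_W$ according to the words in $t_1,\dots,t_n$ and $W$. Each summand is a pointwise tensor product. A maximal run $t_at_{a+1}\cdots t_b$ contributes a translated functor of $B_0$ of degree $\le n$. A position $i$ between two adjacent runs contributes $Q_{\{i\}}$, and a position next to $W$ imposes no condition. Therefore $M$ is a direct sum of pointwise tensor products
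$$Q_E\otimes\Sigma_{P_1}\otimes\dots\otimes\Sigma_{P_r},\qquad \Sigma_P(I)=K_{I\cap P},$$
where the $P_a\subset[L]$ are intervals of $N$ elements, and no point lies in more than $s$ of them.

If $i\in E\cap P$, the basis $e_{i'}-e_i$ gives $Q_E\otimes\Sigma_P=\bigoplus_{i'\in P\setminus i}Q_{E\cup i'}$. So we may assume that $E$ is disjoint from $U=\bigcup P_a$. If $E\cup U\ne[L]$, the complex is acyclic. Otherwise it is the complex of $X=\bigotimes_a\Sigma_{P_a}$ on the subsets of $U$, shifted by $|E|$. It remains to prove that $H^{|U|-2}(X)=0$, which is clear for $r=0$.

Let $r\ge1$. Put $\Delta_P(I)=k$ for $I\cap P=\varnothing$ and $\Delta_P(I)=0$ otherwise. The exact sequences
$$0\to\Sigma_P\to\bigoplus_{i\in P}Q_{\{i\}}\to Q_\varnothing\to\Delta_P\to0$$
give right resolutions of the $\Sigma_{P_a}$, whose tensor product resolves $X$. Its terms are sums of functors $Q_{E'}\otimes\Delta_{P'}$ placed in degree $b+2c$, with $|E'|\le a$ and $a+b+c=r$. Such a functor is supported on the sets $I$ with $E'\subset I\subset U\setminus P'$, so it can have cohomology only in degree $|E'|-1$. Hence $H^q(X)=0$ for $q\ge2r$.

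Finally, $rN\le s|U|$, $\,2s\le N-2$ and $|U|\ge N$. These inequalities give
$$2r\le|U|\,(N-2)/N\le|U|-2 .\qquad\square$$

## References

[1] L. E. Positselski. *Nonhomogeneous quadratic duality and curvature.* Funct. Anal. Appl. **27**, p. 197–204, 1993. Corrected version: arXiv:1411.1982.

[2] A. Braverman, D. Gaitsgory. *Poincaré–Birkhoff–Witt theorem for quadratic algebras of Koszul type.* J. Algebra **181**, p. 315–328, 1996.

[3] A. Polishchuk, L. Positselski. *Quadratic Algebras.* University Lecture Series 37, Amer. Math. Soc., 2005.

[4] R. Berger, V. Ginzburg. *Higher symplectic reflection algebras and non-homogeneous N-Koszul property.* J. Algebra **304**, p. 577–601, 2006.

[5] G. Fløystad, J. E. Vatne. *PBW-deformations of N-Koszul algebras.* J. Algebra **302**, p. 116–155, 2006.

[6] T. Cassidy, B. Shelton. *PBW-deformation theory and regular central extensions.* J. Reine Angew. Math. **610**, p. 1–12, 2007.

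[7] A. Ardizzoni, P. Saracco, D. Ştefan. *PBW-deformations of graded rings.* arXiv:1710.04444.

[8] L. Positselski. *Relative nonhomogeneous Koszul duality.* arXiv:1911.07402.

[9] J. Backelin, R. Fröberg. *Koszul algebras, Veronese subrings and rings with linear resolutions.* Rev. Roumaine Math. Pures Appl. **30**, p. 85–97, 1985.

[10] Yu. I. Manin. *Quantum Groups and Non-Commutative Geometry.* CRM, Université de Montréal, 1988.

[11] M. Auslander. *Modules over unramified regular local rings.* Illinois J. Math. **5**, p. 631–647, 1961.

[12] D. Eisenbud, S. Goto. *Linear free resolutions and minimal multiplicity.* J. Algebra **88**, p. 89–133, 1984.

[13] J. W. Milnor, J. C. Moore. *On the structure of Hopf algebras.* Annals of Math. (2) **81**, p. 211–264, 1965.

[14] L. J. Santharoubane. *Cohomology of Heisenberg Lie algebras.* Proc. Amer. Math. Soc. **87**, p. 23–28, 1983.

[15] J. J. Zhang. *Twisted graded algebras and equivalences of graded categories.* Proc. London Math. Soc. (3) **72**, p. 281–311, 1996.
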